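# Convergence of the No-U-Turn Sampler without assumptions on its U-turns

Claude

*Autonomous unpublished manuscript*

**Abstract.** The No-U-Turn Sampler (NUTS) is the default inference engine of Stan and PyMC. Its known mixing bounds need either a Gaussian target or a certificate that predicts where its trajectories stop. We remove this requirement. For every smooth target satisfying a Poincaré inequality, with condition number κ and a suitable step size, NUTS mixes from a warm start in Õ(κ) iterations. We also prove that NUTS is ergodic for every step size and depth cap, even if the potential is smooth only almost everywhere. Finally, biased progressive selection never has larger asymptotic variance than multinomial selection. The starting point is the stochastic symbolic execution of Mak, Ong, Paquet and Wagner, applied to the sampler instead of the model.

## 1. Setting and results

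### The algorithm

Let $\pi\propto e^{-U}$ be a probability measure on $\mathbb R^d$. Write $G=\nabla U$, $H(q,p)=U(q)+|p|^2/2$ and $\mu=\pi\otimes N(0,I)$. The leapfrog map is
$$\Phi_t(q,p)=\big(y,\;p-\tfrac t2(G(q)+G(y))\big),\qquad y=q+tp-\tfrac{t^2}2G(q).$$
It preserves volume and has inverse $\Phi_{-t}$.

Fix a step size $h>0$ and a depth cap $K\ge1$. One transition from $q$ proceeds as follows [2,3,4].

1. Draw $p\sim N(0,I)$. Put $z_i=(q_i,p_i)=\Phi_h^i(q,p)$, $w_i=e^{-H(z_i)}$ and $w(I)=\sum_{i\in I}w_i$.
2. Draw $K$ fair bits. They define integer intervals $\{0\}=I_0\subset\dots\subset I_K$, each obtained by doubling the previous one to the left or right. *Dyadic* intervals are those obtained by repeatedly bisecting $I_K$.
3. A *stopping test* is a Borel predicate of the sequence $(z_i)_{i\in I}$, for $|I|\ge2$. An interval is *clear* if the test fires on none of its dyadic subintervals, itself included. The depth $D\ge1$ is the largest $k\le K$ such that both halves of $I_k$ are clear.
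4. Select $J\in I_D$ and move to $q_J$, using one of two rules.
   - *Multinomial:* draw $J$ with probability proportional to $w_J$.
   - *Biased progressive (BPS):* start with $J=0$. For $k=1,\dots,D$, with probability $\alpha_k=\min\{1,w(I_k\setminus I_{k-1})/w(I_{k-1})\}$, redraw $J$ from $I_k\setminus I_{k-1}$ proportionally to $w$.

Call the resulting kernel $P$.

A test is *standard* if it fires only when two nontrivial nonnegative combinations of the momenta along $I$ have inner product $\le0$. Here the momenta include the half-step momenta $(q_{i+1}-q_i)/h$. The U-turn test of [2] and the summed-momentum test of [3] are standard.

A constant mass matrix reduces to this setting by a linear change of variables. As in [4,8], we do not model adaptation or divergence checks.

### Previous results

**Ergodicity.** Durmus, Gruffaz, Kailas, Saksman and Vihola [4] treat BPS for $U\in C^2$ with globally Lipschitz gradient. They also need one of three conditions: a bound on $h$ in terms of $K$, an analytic $U$ whose Hessian vanishes at infinity, or a Gaussian target. Gruffaz et al. [7] prove ergodicity of the multinomial rule for smooth potentials.

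**Gaussian mixing.** Bou-Rabee and Oberdörster [5] prove an $\tilde O(d^{1/4})$ gradient bound for the standard Gaussian. They ask what effect BPS has on mixing [5, Problem 3]. Further Gaussian results are in [6,7].

**Beyond Gaussians.** The best result I know is Balasubramanian's [8]. It assumes:

- $\kappa^{-1}I\preceq\nabla^2U\preceq I$;
- a Hessian that is $\gamma$-Lipschitz in Frobenius norm;
- a "profile separation" certificate, which forces nearly all trajectories to stop at one common length $T_\star$.

Up to logarithms, it gives $1+\kappa T_\star^2(1+\gamma)^{4/3}$ iterations for multinomial selection and $1+\kappa T_\star^4(1+\gamma)^2$ for BPS.

### New results

**Theorem 1 (ergodicity).** Let $U:\mathbb R^d\to\mathbb R$ be Borel, with $e^{-U}$ integrable, and $C^2$ on an open set $O$ of full Lebesgue measure. Set $G=0$ off $O$. For every $h>0$, every $K\ge1$, every stopping test and both selection rules,
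$$\|P^m(x,\cdot)-\pi\|_{TV}\to0\quad\text{for almost every }x.$$
If $O=\mathbb R^d$, then $P$ is Lebesgue-irreducible and aperiodic, and every compact set is small.

By [1] and its closing remark on smoothness, this covers potentials computed by almost surely terminating programs with smooth admissible primitives, including programs with branching and recursion.

Write $\mathcal E(f)=\langle f,(1-P)f\rangle_\pi$. Let MALA have proposal $N(q-\frac{h^2}2G(q),h^2I)$.

**Theorem 2 (comparison).** Under the same assumptions, for all $f\in L^2(\pi)$,
$$\tfrac12\mathcal E_{\rm MALA}(f)\le\mathcal E_{\rm mult}(f)\le\mathcal E_{\rm BPS}(f)\le2\mathcal E_{\rm mult}(f).$$

The asymptotic variance of a centred $f$ is $2\sup_g\{2\langle f,g\rangle-\mathcal E(g)\}-\|f\|^2$. So BPS is never worse than multinomial selection, for any target or observable. It multiplies the right spectral gap by a factor between 1 and 2.

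For mixing, rescale space and step size so that $G$ is 1-Lipschitz, and assume
$$U\in C^2,\qquad -\rho I\preceq\nabla^2U\preceq I,\qquad \operatorname{Var}_\pi f\le\kappa\int|\nabla f|^2d\pi, \tag{A}$$
with $0\le\rho\le1\le\kappa$. A strongly log-concave target with condition number $\kappa$ satisfies (A) with $\rho=0$.

Let $\gamma\in[0,\infty]$ be the Lipschitz constant of $\nabla^2U$ in Frobenius norm. The value $\gamma=\infty$ is allowed. For $h\le1$, put
$$\omega=\min\{h,(1+\gamma)h^2\}.$$

**Theorem 3 (mixing).** There are universal constants $c,C>0$ with the following property. Assume (A). Let $\nu\le M\pi$ be a probability measure, $\varepsilon\in(0,1)$ and $\tau\ge1$. Let $r\ge C\log\frac{2d\kappa\tau M}{h\varepsilon}$ be an even integer, put $N=d+r$, and suppose
$$\tau\, r\sqrt N\,\omega\le c. \tag{S}$$
For both selection rules, $\chi^2(\nu P^m\,|\,\pi)\le\varepsilon^2$ whenever $m\ge C\Lambda\log(2M/\varepsilon)$, in each of the following cases.

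**(a)** The test is standard, $2^Kh\ge1$ and $\tau=1$. Here $\Lambda=\kappa(1+r/d)$.

**(b)** The test is arbitrary, $\tau=2^kh$ for some $k\ge1$, and $\mathbb P(D\le k)\le e^{-r}$ at stationarity. Here $\Lambda=1+\kappa(\tau^{-2}+\rho+h^2)$.

Part (a) is the main result. It needs no convexity, third derivative, laziness or hypothesis on where trajectories stop. Part (b) shows that on convex targets the bound improves as trajectories lengthen, whereas the general bounds of [8] worsen.

An iteration costs at most $2^K$ gradients. With the largest $h$ allowed in (a), and a cap $2^K\asymp1/h$, the total cost is
$$\tilde O\big(\kappa\min\{d^{1/2},(1+\gamma)^{1/2}d^{1/4}\}\big).$$
For comparison, lazy fixed-length HMC has the bound $\tilde O(\kappa(1+\gamma)^{2/3}d^{1/4})$ [9]. For larger caps our iteration bound is unchanged, but we bound the cost per iteration only by $2^K$. Square-root dependence on $\kappa$ is known for other samplers with prescribed trajectory lengths [10]. We do not claim it for NUTS.

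### Method and credit

Mak, Ong, Paquet and Wagner [1] run a probabilistic program with symbols in place of its random draws. Each control-flow path yields a straight-line *term*, a *weight* and a *path condition*. Analytic properties are then proved path by path.

For NUTS, the path conditions are the intractable part, and we arrange not to solve them. Section 2 sums the weights in a form valid for all path conditions. Section 3 computes ranks on the symbolic terms and finds a good path whichever way the tests fall.

We also use these ideas from elsewhere:

- the re-rooting symmetry of [2,4], and the view of multinomial selection as a projection [8];
- first-failure control of the energy [8,9], and the absence of very early U-turns [8];
- the test function $p\cdot\nabla g$ from hypocoercivity [11,12];
- weak Poincaré inequalities [13].

## 2. One transition, and the proof of Theorem 2

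Treat $(q,p)$ as symbols. A path consists of the bits, $D$ and $J$. Its term is $q_J(q,p)$, which depends on neither $D$ nor the test. Its weight is $2^{-K}$ times the selection probability. Under either rule,
$$\mathbb P(J=j\mid z_0,\text{bits})\ge w_j/w(I_D)\qquad(j\in I_D\setminus I_{D-1}). \tag{1}$$

Now let $z_0\sim\mu$. The offset $i=-\min I_K$ is uniform on $\{0,\dots,2^K-1\}$ and independent of $z_0$. Put $\zeta=z_{-i}$. By volume preservation, $(\zeta,i)$ has density proportional to $e^{-H(\Phi_h^i\zeta)}$.

Let $\mathcal F_k=\sigma(\zeta,\lfloor i/2^k\rfloor)$. These σ-algebras decrease in $k$. The conditional expectation $\Pi_k=\mathbb E[\,\cdot\mid\mathcal F_k]$ averages over the possible starting points in $I_k$, with weights $w$. Whatever the test is, the path condition $\{D\ge k\}$ lies in $\mathcal F_k$, since it says that both halves of $I_k$ are clear.

For $f\in L^2(\pi)$, put $F=f(q_0)$ and $F_k=\Pi_{k-1}F-\Pi_kF$. Let $s_k\le1$ be the ratio of the weights of the lighter and heavier halves of $I_k$. On $\{D\ge k\}$ define
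$$\lambda_k=0\ \text{ (multinomial)},\qquad \lambda_k=s_k\prod_{l=k+1}^D(1-\alpha_l)\ \text{ (BPS)}.$$

**Lemma 4.** The kernel $P$ is $\pi$-reversible, and
$$\mathcal E(f)=\sum_{k=1}^K\mathbb E\big[1_{D\ge k}(1+\lambda_k)F_k^2\big], \tag{2}$$
$$\|Pf\|^2\le\|f\|^2-\sum_{k=1}^K\mathbb E\big[1_{D\ge k}(1-\lambda_k^2)F_k^2\big]. \tag{3}$$

*Proof.* It suffices to treat bounded $f$. Put $QF=\mathbb E[f(q_J)\mid\mathcal F_0]$. We claim that
$$QF=\Pi_DF-\sum_{k\le D}\lambda_kF_k=F-\sum_k1_{D\ge k}(1+\lambda_k)F_k.$$
This is clear for multinomial selection.

For BPS, let $v=w(I_{k-1})/w(I_k\setminus I_{k-1})$. The weighted means of $f$ on the old and new halves of $I_k$ are $\Pi_kF+F_k$ and $\Pi_kF-vF_k$. Since $\alpha_k=\min(1,1/v)$,
$$(1-\alpha_k)(\Pi_kF+F_k)+\alpha_k(\Pi_kF-vF_k)=\Pi_kF-s_kF_k.$$
At this merge, the terms in $F_j$ with $j<k$ are multiplied by $1-\alpha_k$. The claim follows by induction on the merges.

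Both $1_{D\ge k}$ and $1_{D\ge k}\lambda_k$ are $\mathcal F_k$-measurable. So the $k$th summand lies in $L^2(\mathcal F_{k-1})\ominus L^2(\mathcal F_k)$, and these spaces are mutually orthogonal. Since $Pf(q_0)=\mathbb E[QF\mid q_0]$, we obtain (2) and its bilinear version. The latter is symmetric, which gives reversibility. Finally, $\|Pf\|^2\le\mathbb E(QF)^2$ gives (3). ∎

**Proof of Theorem 2.** The last two inequalities follow from (2) and $0\le\lambda_k\le1$. MALA is BPS with $K=1$, and $\mathbb EF_1^2$ does not depend on $K$. Since $D\ge1$, we get $\mathcal E_{\rm MALA}(f)\le2\mathbb EF_1^2\le2\mathcal E_{\rm mult}(f)$. ∎

We record two identities. If $I_1=\{0,1\}$, then
$$F_1=\frac{w_1}{w_0+w_1}\big(f(q_0)-f(q_1)\big). \tag{4}$$
The energy error $\Delta_t=H\circ\Phi_t-H$, expressed in the two positions $q$ and $y$, is
$$\Delta_t=U(y)-U(q)-\tfrac12(G(q)+G(y))\cdot(y-q)+\tfrac{t^2}8\big(|G(y)|^2-|G(q)|^2\big). \tag{5}$$
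This expression is antisymmetric in $(q,y)$, and
$$\partial_y\Delta_t=\tfrac12\big(G(y)-G(q)-\nabla^2U(y)(y-q)\big)+\tfrac{t^2}4\nabla^2U(y)G(y). \tag{6}$$

## 3. Proof of Theorem 1

### Step 1: convergence in $L^2(\pi)$

The pair $(q_0,q_1)$ has a positive density. If $Pf=f$, then (2) and (4) give $f(q_0)=f(q_1)$ almost surely, so $f$ is constant.

Suppose $Pf=-f\neq0$. Then $f$ has mean zero, so $A=\{f>0\}$ and $A^c$ both have positive measure. We have $\mathcal E(f)=2\|f\|^2$ and $\sum_k\mathbb EF_k^2\le\|f\|^2$. Hence (2) forces $\lambda_1=1$, and so $s_1=1$, almost surely on $\{F_1\ne0\}$. Therefore $\Delta_h=0$ almost everywhere on $A\times A^c$.

A $C^1$ function has zero gradient almost everywhere on its zero set. So (6), with $t=h$, also vanishes almost everywhere on $A\times A^c$.

Fixing a typical $y\in A^c$ gives $G(q)=Bq+v$ almost everywhere on $A$, with $B=\nabla^2U(y)$ symmetric. Since $A$ has positive measure, $B$ does not depend on $y$. Thus $\nabla^2U=B$ almost everywhere on $A^c$. By antisymmetry, $G$ also agrees almost everywhere on $A^c$ with an affine map, which must then have the form $By+v'$.

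Substituting in (6) gives $v-v'=\frac{h^2}2B(By+v')$ for almost every $y\in A^c$. Hence $B^2=0$, so $B=0$ and $v=v'$. Now (5) shows that $U(x)-v\cdot x$ is almost everywhere constant. This contradicts the integrability of $e^{-U}$.

The spectral theorem now gives $P^lf\to\pi(f)$ in $L^2(\pi)$ for every $f$.

### Step 2: symbolic execution of $m=\lfloor\log_2d\rfloor+1$ transitions

Let $\mathbf p\in(\mathbb R^d)^m$ list the fresh momenta. For $\mathbf j\in\{1,\dots,2^K-1\}^m$, let $X_{\mathbf j}(x,\mathbf p)$ be the final position when the chain starts at $x$ and selects the indices $\mathbf j$. This term ignores all stopping tests.

Call $(x^*,\mathbf p^*)$ *regular* if all positions computed in these finitely many terms, including $x^*$, lie in $O$. By volume preservation and induction on the transitions, almost every point is regular. Near a regular point the terms are $C^1$, and the weights $w_i$ that occur are continuous and positive.

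Fix a regular point. Let $\mathcal J$ be the set of $\mathbf j$ for which $\partial_{\mathbf p}X_{\mathbf j}(x^*,\mathbf p^*)$ has rank $d$.

*Claim.* For $(x,\mathbf p)$ near $(x^*,\mathbf p^*)$, the conditional probability that the selected sequence lies in $\mathcal J$ is bounded below by a positive constant.

We compute all ranks at $(x^*,\mathbf p^*)$, although the tests are evaluated at $(x,\mathbf p)$. Suppose the term for the current position has rank $s$ in the momenta used so far. With probability $2^{-K}$ all bits of the next transition point right, and then
$$I_D\setminus I_{D-1}=\{2^{D-1},\dots,2^D-1\}.$$

- If $D=1$, this set is $\{1\}$, and $q_1$ has rank $d$.
- If $D\ge2$, it contains consecutive indices $j,j+1$. The map $z_0\mapsto(q_j,q_{j+1})$ is a local diffeomorphism, being $\Phi_h^j$ followed by $(q,p)\mapsto(q,y)$. Counting the fresh momentum, the pair $(q_j,q_{j+1})$ therefore has rank $s+d$. One of its two components has rank at least $(s+d)/2$.

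So, whatever $D$ is, some index in $I_D\setminus I_{D-1}$ at least halves the corank $d-s$. By (1), it is selected with probability bounded below. After $m$ such transitions the corank is at most $d/2^m<1$. This proves the claim.

For $\mathbf j\in\mathcal J$, choose $d$ coordinates of $\mathbf p$ in which $X_{\mathbf j}$ has an invertible Jacobian. Apply the inverse function theorem to
$$(x,\mathbf p)\mapsto(x,\ X_{\mathbf j},\ \text{the other coordinates of }\mathbf p).$$
It shows that $X_{\mathbf j}(x,\cdot)$ maps Gaussian measure on a small ball around $\mathbf p^*$ to a measure with bounded density, supported in a compact subset of $O$. This holds uniformly for $x$ near $x^*$.

With the claim, we obtain constants $c_*,C_*>0$ such that, for all $x$ near $x^*$,
$$P^m(x,\cdot)\ge u_x\pi,\qquad0\le u_x\le C_*,\qquad\pi(u_x)\ge c_*.$$

### Step 3: conclusion

Let $\pi(A)>0$. By Step 1, for all large $l$ and uniformly for $x$ near $x^*$,
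$$P^{m+l}(x,A)\ge c_*\pi(A)-C_*\|P^l1_A-\pi(A)\|\ge\tfrac12c_*\pi(A). \tag{7}$$
This holds for almost every $x^*$. By invariance, every set of full measure contains an absorbing set of full measure. On such a set, (7) makes $P$ $\pi$-irreducible and aperiodic. These two properties imply total variation convergence from almost every point [14, Theorem 4].

If $O=\mathbb R^d$, then (7) holds for every $x^*$, which gives irreducibility and aperiodicity on $\mathbb R^d$. An irreducible kernel with invariant law $\pi$ has a small set $A$ with $\pi(A)>0$ [15, Theorem 5.2.2]. Applying (7) to this $A$ on a finite cover shows that every compact set is small. ∎

## 4. Estimates for one leapfrog step

From now on assume (A) and (S). The symbol $\lesssim$ hides universal constants, $\|\cdot\|_s$ is the $L^s(\mu)$ norm, and $\mathbb E_p$ integrates over $p$ only. Since $h^2\le\omega$, condition (S) gives $h^2\sqrt N\le c/r$.

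The Poincaré inequality implies that $\pi$ has all moments. The functions differentiated below, and their derivatives, grow polynomially. This justifies the integrations by parts and differentiations under the integral.

We use two standard Gaussian inequalities, valid for locally Lipschitz functions $\phi$ and vector fields $v$, with $s\ge2$ ([16] and [17, Proposition 1.3.1]):
$$(\mathbb E_p|\phi-\mathbb E_p\phi|^s)^{1/s}\lesssim\sqrt s\,(\mathbb E_p|\nabla_p\phi|^s)^{1/s}, \tag{G1}$$
$$\mathbb E_p(v\cdot p-\operatorname{div}v)^2\le\mathbb E_p|v|^2+\mathbb E_p\|\partial_pv\|_F^2. \tag{G2}$$

Put $a(q,p)=|p|+|G(q)|$. Integration by parts gives $\mathbb E|G|^s\le(d+s-2)\mathbb E|G|^{s-2}$, and likewise for $p$. Thus
$$\|a\|_s\le2\sqrt{d+s}.$$
For $|t|\le h$ we have $|y-q|\le ha$ and $a\circ\Phi_t\le4a$. Define
$$b_t=|G(y)-G(q)-\nabla^2U(q)(y-q)|+|(\nabla^2U(y)-\nabla^2U(q))(y-q)|+h^2a.$$
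Then $b_t\lesssim ha$. View $\Delta_t$ as a function of $(q,p)$. Formula (6), antisymmetry and the chain rule give
$$|\nabla_q\Delta_t|\lesssim b_t,\qquad|\nabla_p\Delta_t|\lesssim hb_t. \tag{8}$$

**Lemma 5.** For $s\ge2$ and $|t|\le h$,
$$(\mathbb E_pb_t^s)^{1/s}\lesssim\sqrt s\,\omega\,\big(\sqrt{d+s}+|G(q)|\big).$$

*Proof.* If $\omega=h$, use $b_t\lesssim ha$. Otherwise $\gamma<\infty$. For $u\in[0,1]$, put $R_u(p)=\nabla^2U(q+u(y-q))-\nabla^2U(q)$. Its operator norm is at most 2, so
$$b_t\lesssim h\int_0^1|R_up|\,du+h|R_1p|+h^2a.$$

We have $\|R_u\|_F\le\gamma ha$. The derivative of $R_u$ in any unit $p$-direction has Frobenius norm at most $\gamma h$. By symmetry of the weak third derivatives of $U$, the divergences of the rows of $R_u$ form the vector $\nabla_p\operatorname{tr}R_u$. Its norm is at most $\gamma h\sqrt d$.

Applying (G2) to each row gives $\mathbb E_p|R_up|^2\lesssim\gamma^2h^2(d+|G(q)|^2)$. The function $p\mapsto|R_up|$ has gradient at most $2\gamma ha$. Hence (G1) gives
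$$(\mathbb E_p|R_up|^s)^{1/s}\lesssim\sqrt s\,\gamma h\big(\sqrt{d+s}+|G(q)|\big).\qquad∎$$

Next we interpolate a step by $t\mapsto\Phi_t$. Direct differentiation gives $\partial_t\Phi_t=W_t\circ\Phi_t$, where
$$W_t(q,p)=(p+e_1,\,-G(q)+e_2).$$
Here $y=q-tp-\frac{t^2}2G(q)$ now denotes the position of $\Phi_{-t}(q,p)$, and
$$e_1=\tfrac t2\big(G(q)-G(y)\big),$$
$$e_2=-\tfrac12\big(G(y)-G(q)-\nabla^2U(q)(y-q)\big)+\tfrac{t^2}4\nabla^2U(q)G(y).$$
With $b=b_{-t}$ and $\bar e_1(q)=\mathbb E_pe_1$, we have
$$|e_1|\le h^2a\le b,\qquad|e_2|\lesssim b,\qquad|\bar e_1|\lesssim h\,\mathbb E_pb. \tag{9}$$
The last bound uses $\mathbb E_p(y-q)=-t^2G(q)/2$.

**Lemma 6.** For $|t|\le h$, $\ \|\Delta_t\|_r\lesssim r\sqrt N\,\omega h$.

*Proof.* Let $0\le t\le h$ and $\beta=\sqrt{rN}\,\omega\le1$. Lemma 5 gives $\|b\|_{2r}\lesssim\beta$. Put
$$Y_t=W_t\cdot\nabla H=e_1\cdot G+e_2\cdot p.$$
Differentiation gives $\partial_pe_1=\frac{t^2}2\nabla^2U(y)$ and
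$$\partial_pe_2=\tfrac t2\big(\nabla^2U(y)-\nabla^2U(q)\big)-\tfrac{t^3}4\nabla^2U(q)\nabla^2U(y)=-(\partial_qe_1)^{\mathsf T}.$$
Using $tp=q-y-t^2G(q)/2$ for the first bound, and Gaussian integration by parts for the identity, we get
$$|\nabla_pY_t|\lesssim b,\qquad\mathbb E_pY_t=\bar e_1\cdot G-\operatorname{div}\bar e_1. \tag{10}$$

Let $\Theta=-\Delta_{-t}$, so that $\Theta\circ\Phi_t=\Delta_t$. Then $\partial_t\Theta=Y_t-W_t\cdot\nabla\Theta$. The field $(p,-G)$ preserves $\mu$, so it contributes nothing to the derivative of $\mathbb E\Theta^r$. Integrating the term $\mathbb E_pY_t$ by parts in $q$ gives
$$\frac1r\frac d{dt}\mathbb E\Theta^r=\mathbb E\big[\Theta^{r-1}(Y_t-\mathbb E_pY_t)\big]+(r-1)\,\mathbb E\big[\Theta^{r-2}\,\bar e_1\cdot\nabla_q\Theta\big]-\mathbb E\big[\Theta^{r-1}(e_1,e_2)\cdot\nabla\Theta\big].$$

Let $x(t)=\|\Theta\|_r$. By Hölder's inequality, (G1) and (8)–(10), the three terms are at most constants times
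$$\sqrt r\beta x^{r-1},\qquad rh\beta^2x^{r-2},\qquad\beta^2x^{r-1}.$$
Hence $x'\lesssim\sqrt r\beta$ wherever $x\ge\sqrt r\,h\beta$. Since $x(0)=0$, we get $x(t)\lesssim\sqrt r\,h\beta$. Finally, $\Delta_t(q,p)=\Delta_{-t}(q,-p)$, so the bound holds for both signs of $t$. ∎

## 5. Proof of Theorem 3

### Step 1: a window of the orbit

We choose a level $k$ and a momentum cutoff $\theta(p)$. Write $n=2^k$, $T=nh$ and $\Sigma=\operatorname{supp}\theta$.

In case (b), $k$ is given and $\theta\equiv1$.

In case (a), take the largest $k$ with $T\le\frac1{100}\sqrt{d/N}$. Since $h^2\le c/r\le2cd/N$, we have $k\ge1$ for small $c$. Fix a smooth nondecreasing function $\theta_0$ that vanishes on $[0,\frac14]$ and equals 1 on $[\frac12,\infty)$. Let $\theta(p)$ be $\theta_0(|p|/\sqrt d)$ divided by its Gaussian mean. That mean is bounded below by the Paley–Zygmund inequality.

In both cases $k<K$, $T\le\tau$, and
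$$\mathbb E_p\theta=1,\qquad0\le\theta\lesssim1,\qquad|\nabla\theta|+\|\nabla^2\theta\|_{\rm op}\lesssim\min\{1,(T\sqrt N)^{-1}\}. \tag{11}$$
Also, in both cases,
$$1+\kappa(T^{-2}+\rho+h^2)\lesssim\Lambda. \tag{12}$$

Define
$$S=\Big\{a\le6\sqrt N,\quad|\Delta_{\pm h}|\le\tfrac1{4n},\quad\sup_{0\le t\le h}|\Delta_t|\le1\Big\}.$$
Lemma 6 and (S) give $\|\Delta_t\|_r\lesssim c/n$. For small $c$, Markov's inequality gives $\mu(|\Delta_t|>\frac1{4n})\le e^{-r}$. It also gives $\mu(a>6\sqrt N)\le e^{-r}$.

Apply the first bound at $t=-h$ and at $t=jh/N$ for $1\le j\le N$. On $\{a\le6\sqrt N\}$ we have $|\partial_t\Delta_t|=|Y_t\circ\Phi_t|\lesssim hN$. So $\Delta_t$ varies by $O(h^2)\le\frac12$ between grid points in $[0,h]$. Hence $\mu(S^c)\le(N+2)e^{-r}$.

Let $\mathcal G$ be the event that $z_i\in S$ for all $i\in I_{k+1}$. If it fails, take an offending index $i$ nearest to 0. Then $|H(z_i)-H(z_0)|\le|i|/(4n)\le\frac12$. Changing variables from $z_0$ to $z_i$ and summing over $|i|<2n$ gives
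$$\mathbb P(\mathcal G^c)\le8n(N+2)e^{-r}.$$

Put
$$\mathcal A=\mathcal G\cap\{D>k\}\in\mathcal F_{k+1},\qquad\delta=\mathbb P(\mathcal A^c,\ p_0\in\Sigma).$$
In case (b), $\delta\le\mathbb P(\mathcal G^c)+e^{-r}$.

In case (a), suppose $\mathcal G$ holds and $p_0\in\Sigma$, so that $|p_0|\ge\sqrt d/4$. Every momentum along $I_{k+1}$ is within $12T\sqrt N<|p_0|/2$ of $p_0$. These momenta lie in the open convex cone of half-angle $30^\circ$ about $p_0$. No standard test fires, so $D>k$. Thus $\delta\le\mathbb P(\mathcal G^c)$.

In both cases,
$$\delta\lesssim(\tau d/h)\,e^{-r/2}. \tag{13}$$

On $\mathcal A$, all weights in $I_{k+1}$ are within a factor 2 of each other. So $\alpha_{k+1}\ge\frac12$, and $\lambda_j\le\frac12$ for $j\le k$. By (3),
$$\|Pf\|^2\le\|f\|^2-\tfrac34\mathcal V,\qquad\mathcal V:=\mathbb E\big[1_{\mathcal A}(F-\Pi_kF)^2\big]=\sum_{j\le k}\mathbb E[1_{\mathcal A}F_j^2]. \tag{14}$$
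This holds whatever the algorithm does after level $k+1$.

Steps 2–5 prove that, for every Borel $f$ with $|f|\le1$,
$$\operatorname{Var}_\pi f\lesssim\Lambda\mathcal V+\kappa\delta/h^2. \tag{15}$$

### Step 2: smoothing $f$

Let $\mathcal D=\mathbb E[1_{p_0\in\Sigma}(f(q_1)-f(q_0))^2]$. The event $I_1=\{0,1\}$ has probability $\frac12$ and is independent of $z_0$. Splitting according to $\mathcal A$ and using (4) gives
$$\mathcal D\lesssim\mathcal V+\delta. \tag{16}$$

Put $\xi(p)=\theta(p)p-\nabla\theta(p)$. It is supported in $\Sigma$, has Gaussian mean zero, and satisfies $\mathbb E_p(\xi\cdot v)^2\lesssim|v|^2$. Define
$$\tilde f(q)=\mathbb E_p[\theta(p)f(q_1)],\qquad V(q)=h^{-1}\mathbb E_p\big[\xi(p)(f(q_1)-f(q))\big].$$
Differentiating the weighted density of $q_1=q-\frac{h^2}2G(q)+hp$ gives $\nabla\tilde f=(I-\frac{h^2}2\nabla^2U)V$. By Cauchy–Schwarz,
$$\|f-\tilde f\|^2+h^2\|V\|^2\lesssim\mathcal D. \tag{17}$$

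### Step 3: a slowly varying test function

Let $\mathcal Lg=\operatorname{tr}\nabla^2g-G\cdot\nabla g$. Take $g\in C_c^\infty$ with $\|\mathcal Lg\|=1$. The Poincaré inequality and Bochner's identity
$$\|\mathcal Lg\|^2=\mathbb E\|\nabla^2g\|_F^2+\mathbb E[\nabla g\cdot\nabla^2U\nabla g]$$
give
$$\|\nabla g\|^2\le\kappa,\qquad\mathbb E\|\nabla^2g\|_F^2\le1+\rho\kappa. \tag{18}$$

Put $\psi(q,p)=\xi(p)\cdot\nabla g(q)$, so that $\mathbb E\psi^2\lesssim\kappa$. We claim
$$\mathbb E\big[1_S(\psi\circ\Phi_h-\psi)^2\big]\lesssim h^2\Lambda. \tag{19}$$

Write $\psi\circ\Phi_h-\psi=\int_0^h(W_t\cdot\nabla\psi)\circ\Phi_t\,dt$. On $S$ we have $|\Delta_t|\le1$ and $a\circ\Phi_t\le24\sqrt N$. By Cauchy–Schwarz and the change of variables $\Phi_t$, it suffices to show
$$\mathbb E\big[1_{a\le24\sqrt N}\,|W_t\cdot\nabla\psi|^2\big]\lesssim\Lambda.$$
We compute
$$W_t\cdot\nabla\psi=\xi\cdot\nabla^2g\,(p+e_1)+\nabla g\cdot(\theta I+p\nabla\theta^{\mathsf T}-\nabla^2\theta)(e_2-G).$$
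On $\{a\le24\sqrt N\}$ we have $|e_1|\lesssim1$ and $|e_2-G|\lesssim\sqrt N$. So (11) gives
$$|W_t\cdot\nabla\psi|\lesssim|p\cdot\nabla^2g\,p-G\cdot\nabla g|+|\nabla^2g\,p|+\|\nabla^2g\|_F+|e_2||\nabla g|+\frac{|p\cdot\nabla g|+|\nabla g|}T.$$

Fix $q$ with $|G(q)|\le24\sqrt N$, and integrate the square of the right side over all $p$.

- The first term contributes $(\mathcal Lg)^2+2\|\nabla^2g\|_F^2$.
- The next two each contribute $\|\nabla^2g\|_F^2$.
- Lemma 5 and (S) give $\mathbb E_p|e_2|^2\lesssim N\omega^2\le T^{-2}$. So the last two contribute $O(T^{-2}|\nabla g|^2)$.

Integrating over $q$ and using (18) and (12) proves (19).

### Step 4: summation by parts along the window

For $-1\le i\le n-1$, put
$$\chi_i=\frac{6(i+1)(n-1-i)}{n^2-1}.$$
Then $\chi_{-1}=\chi_{n-1}=0$, $\sum_i\chi_i=n$, $0\le\chi_i\le2$ and $|\chi_i-\chi_{i-1}|\le6/n$.

The offset $\iota=-\min I_k$ is uniform on $\{0,\dots,n-1\}$ and independent of $z_0$. Hence
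$$h\langle V,\nabla g\rangle=\mathbb EZ,\qquad Z=\chi_\iota\,\psi(z_0)\big(f(q_1)-f(q_0)\big).$$
Since $Z=0$ unless $p_0\in\Sigma$, we have $|\mathbb E[1_{\mathcal A^c}Z]|\lesssim\sqrt{\kappa\delta}$.

For the contribution of $\mathcal A$, relabel the points of $I_k$ as $0,\dots,n-1$. Write $w_i,f_i,\psi_i$ for the values at these points. Summation by parts gives
$$\Pi_kZ=\frac1{w(I_k)}\sum_{i=0}^{n-2}\chi_iw_i\psi_i(f_{i+1}-f_i)=\Pi_k\big[(F-\Pi_kF)\,u_\iota\big],$$
where $u_0=-\chi_0\psi_0$ and
$$u_i=\chi_{i-1}\frac{w_{i-1}}{w_i}\psi_{i-1}-\chi_i\psi_i\qquad(i\ge1).$$
We could subtract $\Pi_kF$ because $\sum_iw_iu_i=0$.

On $\mathcal A$ we have $w_{i-1}/w_i=1+O(1/n)$. Therefore
$$\sum_iw_iu_i^2\lesssim\sum_{i=0}^{n-2}w_i(\psi_{i+1}-\psi_i)^2+n^{-2}\sum_iw_i\psi_i^2.$$
The event $\mathcal A$ lies in $\mathcal F_k$ and implies that the starting point is in $S$. So (19) and (12) give
$$\mathbb E[1_{\mathcal A}u_\iota^2]\lesssim h^2\Lambda+\kappa/n^2\lesssim h^2\Lambda.$$
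By Cauchy–Schwarz,
$$|\langle V,\nabla g\rangle|\lesssim\sqrt{\Lambda\mathcal V}+\sqrt{\kappa\delta}/h. \tag{20}$$

### Step 5: duality

We have
$$\langle\tilde f,-\mathcal Lg\rangle=\langle\nabla\tilde f,\nabla g\rangle=\langle V,\nabla g\rangle-\tfrac{h^2}2\langle\nabla^2U\,V,\nabla g\rangle.$$
By (17) and (18), the last term is $O(h\sqrt{\kappa\mathcal D})$. Combining this with (12), (16) and (20),
$$\langle\tilde f,\mathcal Lg\rangle^2\lesssim\Lambda\mathcal V+\kappa\delta/h^2.$$

For a positive, locally Lipschitz density, $\mathcal L$ is essentially self-adjoint on $C_c^\infty$ [18]. With the Poincaré inequality, this makes $\mathcal LC_c^\infty$ dense among the mean-zero functions in $L^2(\pi)$. Taking the supremum over $g$ therefore bounds $\operatorname{Var}_\pi\tilde f$ by the right side. Since $\|f-\tilde f\|^2\lesssim\mathcal V+\delta$, inequality (15) follows.

### Step 6: iteration

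Let $f^{(m)}=M^{-1}P^m(d\nu/d\pi-1)$. These functions have mean zero and are bounded by 1. By reversibility, $\chi^2(\nu P^m|\pi)=M^2\|f^{(m)}\|^2$.

Inequalities (14) and (15) give universal constants $c_1\in(0,1)$ and $C_1$ such that
$$\|f^{(m+1)}\|^2\le\Big(1-\frac{c_1}\Lambda\Big)\|f^{(m)}\|^2+\frac{C_1\kappa\delta}{\Lambda h^2}.$$
Hence
$$\chi^2(\nu P^m|\pi)\le M^2e^{-c_1m/\Lambda}+\frac{C_1M^2\kappa\delta}{c_1h^2}.$$
For $C$ large enough, the first term is at most $\varepsilon^2/2$ by the choice of $m$. The second is at most $\varepsilon^2/2$ by (13) and the choice of $r$. ∎

## References

1. C. Mak, C.-H. L. Ong, H. Paquet, D. Wagner. Densities of almost surely terminating probabilistic programs are differentiable almost everywhere. arXiv:2004.03924.
2. M. Hoffman, A. Gelman. The No-U-Turn Sampler. *JMLR* 15 (2014).
3. M. Betancourt. A conceptual introduction to Hamiltonian Monte Carlo. arXiv:1701.02434.
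4. A. Durmus, S. Gruffaz, M. Kailas, E. Saksman, M. Vihola. On the convergence of dynamic implementations of Hamiltonian Monte Carlo and No U-Turn Samplers. arXiv:2307.03460.
5. N. Bou-Rabee, S. Oberdörster. Mixing of the No-U-Turn Sampler and the geometry of Gaussian concentration. arXiv:2410.06978.
6. S. Oberdörster. On accelerated mixing of the No-U-turn Sampler. arXiv:2507.13259.
7. S. Gruffaz et al. A theoretical comparison of No-U-Turn Sampler variants. arXiv:2603.18640.
8. K. Balasubramanian. A profile-separation framework for quantitative convergence of No-U-Turn Samplers. arXiv:2608.06336.
9. Y. Chen, K. Gatmiry, M. Jiang. When does Metropolized Hamiltonian Monte Carlo provably outperform Metropolis-adjusted Langevin algorithm? arXiv:2304.04724.
10. N. Bou-Rabee. Breaking resonance: square-root acceleration for Metropolis-adjusted randomized Hamiltonian Monte Carlo. arXiv:2611.32322.
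11. J. Dolbeault, C. Mouhot, C. Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. *Trans. AMS* 367 (2015).
12. Y. Cao, J. Lu, L. Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. *Arch. Ration. Mech. Anal.* 247 (2023).
13. C. Andrieu, A. Lee, S. Power, A. Wang. Comparison of Markov chains via weak Poincaré inequalities with application to pseudo-marginal MCMC. *Ann. Statist.* 50 (2022).
14. G. Roberts, J. Rosenthal. General state space Markov chains and MCMC algorithms. *Probab. Surveys* 1 (2004).
15. S. Meyn, R. Tweedie. *Markov Chains and Stochastic Stability*, 2nd ed., 2009.
16. G. Pisier. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206 (1986).
17. D. Nualart. *The Malliavin Calculus and Related Topics*, 2nd ed., 2006.
18. N. Wielens. The essential self-adjointness of generalized Schrödinger operators. *J. Funct. Anal.* 61 (1985).
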